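# Robustly Learning Arbitrary Mixtures of Mallows Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu and Moitra showed how to learn one Mallows model from adversarially corrupted ballots, with error independent of the number of alternatives, and asked for such algorithms in other ranking models. We give one for the standard model of a divided electorate, a mixture of $k$ Mallows models.

For every fixed $k$ and $\alpha>0$, our algorithm runs in polynomial time. When an $\epsilon$-fraction of the ballots is corrupted, it returns a mixture of at most $k$ Mallows models within squared Hellinger distance $O(\epsilon^{1-\alpha})$ of the truth. Error $\Omega(\epsilon)$ is unavoidable. We assume nothing about the weights, the dispersions or the central rankings. To our knowledge, no efficient algorithm with dimension-independent error was known even for $k=2$. The method also applies to mixtures of Plackett–Luce models with bounded scores.

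## 1 Introduction

### 1.1 Background

The statistical approach to voting treats ballots as noisy copies of an underlying ranking, most often through the Mallows model. Liu and Moitra [LM23] made this approach robust. Their estimator tolerates a coalition containing a constant fraction of the voters, and its error does not grow with the number $n$ of alternatives.

Their theorem requires all honest voters to share one central ranking. Electorates usually have factions, and mixtures are the usual way to model them. Mixtures of Mallows models can be learned from clean data [ABSV14, LM18, MW22], but the general algorithms use very precise estimates of the probabilities of events involving a few items. Under corruptions, the relative orders of a few items cannot give dimension-independent error even for one component [LM23, Appendix A]. Clustering the ballots first does not work either, because the components may overlap almost completely.

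The open question stated in [LM23] is whether other ranking models can be learned robustly and efficiently. We study the following form of it.

> *Can an arbitrary mixture of Mallows models be learned efficiently from corrupted ballots, with error independent of the number of alternatives?*

### 1.2 Our Results

Let $n\ge2$. We identify a ranking of $[n]$ with its position vector $\pi\in\mathbb R^n$, so $\pi(a)$ is the position of item $a$. Norms are Euclidean for vectors and operator norms for matrices. The distance $d_{KT}(\pi,\sigma)$ counts the pairs that $\pi$ and $\sigma$ order differently.

**Definition 1.1 (Mallows Mixture).** The Mallows model $M(\phi,\sigma)$, with dispersion $\phi\in[0,1]$ and center $\sigma$, gives $\pi$ probability proportional to $\phi^{d_{KT}(\pi,\sigma)}$. A $k$-mixture is a convex combination $\sum_j w_jM(\phi_j,\sigma_j)$ of at most $k$ such models.

**Definition 1.2 (Strong Contamination).** An $\epsilon$-corrupted sample of size $N$ is obtained from $N$ independent draws by an adversary who inspects them all and then replaces at most $\epsilon N$ of them.

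We measure error by the squared Hellinger distance $H^2(P,Q)=\frac12\sum_\pi(\sqrt{P(\pi)}-\sqrt{Q(\pi)})^2$. Recall that $H^2\le D_{TV}\le\sqrt2\,H$.

**Theorem 1.3 (Main).** *For every $k\ge1$ and $\alpha\in(0,1)$ there are a constant $C=C(k,\alpha)$ and an algorithm with the following guarantee. Let $P=\sum_jw_jM(\phi_j,\sigma_j)$ be any $k$-mixture, and let $0<\epsilon<1/2$. Given $\epsilon$ and an $\epsilon$-corrupted sample of size $N=(n/\epsilon)^{\mathrm{poly}(k/\alpha)}$, the algorithm runs in time $(n/\epsilon)^{\mathrm{poly}(k/\alpha)}$. With probability at least $1-\epsilon/n$ it outputs*

*(a) a $k$-mixture $\hat P$ with $H^2(P,\hat P)\le C\epsilon^{1-\alpha}$;*

*(b) a list of rankings that contains, for each $j$ with $w_j\ge C\epsilon^{1-\alpha}$, a ranking $\hat\sigma_j$ with*
$$(1-\phi_j)\,\|\hat\sigma_j-\sigma_j\|\le C\sqrt{\epsilon^{1-\alpha}/w_j}\,.$$

The exponent in (a) is optimal up to the arbitrarily small $\alpha$.

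**Proposition 1.4.** *For $k\ge2$ and any sample size, every estimator has $H^2(P,\hat P)\ge\epsilon/16$ with probability at least $1/4$, for some $k$-mixture $P$ and some adversary.*

The Plackett–Luce model with scores $\theta\in\mathbb R^n$ sorts the items in decreasing order of $\theta_a+G_a$, where the $G_a$ are independent standard Gumbel variables. We treat it under the customary assumption of bounded scores (see, e.g., [HOX14]).

**Theorem 1.5.** *Part (a) of Theorem 1.3 also holds for mixtures of $k$ Plackett–Luce models with scores in a known interval $[-R,R]$. The output is a mixture of at most $k$ Plackett–Luce models, and $C=C(k,\alpha,R)$.*

### 1.3 Interpretation of Results

Theorem 1.3 bounds the damage that a coalition can do to a fitted model of the electorate. The bound is nearly linear in the coalition's share of the vote and does not depend on $n$. Factions may be tiny, may differ in cohesion, and may nearly coincide. The same proof works if the honest distribution is only within total variation $\epsilon$ of a $k$-mixture.

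The result has two limitations. First, in total variation it gives $O(\epsilon^{(1-\alpha)/2})$, and we do not claim that this exponent is optimal. For $k=1$, [LM23] obtain $O(\epsilon\log(1/\epsilon))$. Second, the guarantee on the centers is for a list of polynomial size. The components of an arbitrary mixture cannot be identified, and we do not prove that the components of $\hat P$ match those of $P$ under a separation condition.

### 1.4 Related Work

For clean data, Awasthi et al. [ABSV14] learned two Mallows components, and Liu and Moitra [LM18] learned any constant number. Mao and Wu [MW22] reduced the sample complexity to logarithmic in $n$ for a fixed common dispersion. Adversarial corruptions of pairwise comparisons from one Bradley–Terry model are studied in [AAKP20, DRA22].

The corresponding problem for Gaussian mixtures was solved in [Kan21, LM21, BDJ+22]. For arbitrary mixtures the error there is a power of $\epsilon$ that depends on $k$. Nearly optimal error was obtained in [LM22], with an improper hypothesis and weights bounded below.

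We use several ideas from earlier work.

- Searching a top singular subspace goes back to [VW04], and is done robustly in [DKK+19].
- Correlations between disjoint sets of coordinates were used for product mixtures in [CR08, FOS08].
- Our moment estimator follows [HL18, KSS18] and uses a theorem of [DHPT25].
- The product formula for the set of top items was used for two and three items in [ABSV14]. In general it is the known link between Mallows measures and blocking measures of the exclusion process [Sta09, BC24].
- Cancelling components with test functions on adjacent items is an idea of [LM18].
- Our final test is that of [BB18].

## 2 Technical Overview

### 2.1 Review: Means from Cross Moments

Suppose that a feature vector has independent coordinates in each component. Let $U$ be the matrix whose columns are the component means, scaled by $\sqrt{w_j}$. The cross moment between disjoint coordinate sets $A$ and $B$ is $U_AU_B^\top$. If $B$ carries at least as much of every vector in the column span as $A$ does, this matrix determines the column span of $U_A$ stably. One can then search that span.

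The features used in [LM23] have independent coordinates only when they are computed from the true center. In a mixture we know neither the centers nor which one produced a given ballot, so we need different features.

### 2.2 Cuts, Pivots and Adjacent Pairs

Write $\beta=\log(1/\phi)$, so that a typical item is displaced by about $1/\beta$ positions or less. The hard case is small $\beta$.

**Cuts.** The unordered set of the top $t$ items is a product distribution conditioned on its size, whatever the center is. We show that the conditioning adds a small term of nearly constant rank to the cross moments. This term can be removed iteratively. One cut then locates the items within about $\log(1/\epsilon)/\beta$ positions of $t$.

**Pivots.** Each cut needs its own exhaustive search, so we can afford only constantly many. For long rankings we use the position vector instead, and prove that its covariance decays exponentially away from the diagonal. The cross-moment method then handles all items except those near constantly many *pivots*. We place the cuts at the pivots.

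**Adjacent pairs.** When $\beta$ is at least a small power of $\epsilon$, we recover the center exactly. The test functions for this case lose a power of $\beta$ but no power of $n$.

### 2.3 Paper Organization

Sections 3 and 4 concern a single Mallows model, and Section 5 gives moment bounds. Section 6 constructs a list of candidate mixtures, and Section 7 selects one. Proposition 1.4 and Theorem 1.5 are proved in Appendix A.

## 3 Basic Properties of Mallows Models

In Sections 3–5, $\pi\sim M(\phi,\sigma)$ with $\phi=e^{-\beta}\in(0,1)$.

### 3.1 Known Facts

Let $I_a^-$ count the items that are before $a$ in $\sigma$ and after $a$ in $\pi$. Let $I_a^+$ count those that are after $a$ in $\sigma$ and before $a$ in $\pi$. Then $\pi=\sigma+I^+-I^-$.

**Fact 3.1** ([DPR04]; see [LM23, Section 5]). *Each of $I^-$ and $I^+$ has independent coordinates. The variables $I_a^-$ and $I_a^+$ are geometric with ratio $\phi$, conditioned to lie in $\{0,\dots,\sigma(a)-1\}$ and $\{0,\dots,n-\sigma(a)\}$ respectively. In particular, for $x\ge0$,*
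$$\Pr[I_a^\pm\ge x]\le\phi^x,\qquad \Pr[|\pi(a)-\sigma(a)|\ge x]\le2\phi^x.$$

**Fact 3.2** ([LM23, Sections 3 and 4]). *We have $D_{TV}(M(\phi,\sigma),M(\phi',\sigma))\le n^2|\phi-\phi'|$. The KL divergence between $M(\phi,\sigma)$ and $M(\phi,\sigma')$, and hence their squared Hellinger distance, is at most $4\beta^2\|\sigma-\sigma'\|^2$.*

The first bound extends to dispersions $0$ and $1$ by continuity.

### 3.2 Means and Covariances

Let $g(y)=y/(e^y-1)$. On $[0,\infty)$ this function is convex and decreasing, with $g'(0)=-1/2$, $g'(2)>-1/4$ and $g(y)\le e^{-y/2}$.

**Claim 3.3.** *We have $\mathbb E\pi(a)=m_\beta(\sigma(a))$, where*
$$m_\beta(y)=y+\beta^{-1}\big(g(\beta y)-g(\beta(n+1-y))\big).$$
*On $[1,n]$ we have $0\le m_\beta'\le1$, and $m_\beta'\ge1/4$ if $\beta n\ge4$.*

*Proof.* The geometric law on $\{0,\dots,i-1\}$ has mean $(g(\beta)-g(\beta i))/\beta$, which gives the formula. The derivative is $1+g'(\beta y)+g'(\beta(n+1-y))$. If $\beta n\ge4$, one of the two arguments is at least $2$. ∎

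**Lemma 3.4 (Covariance Decay).** *For $a\ne b$,*
$$|\mathrm{Cov}(\pi(a),\pi(b))|\le2\beta^{-1}e^{-\beta|\sigma(a)-\sigma(b)|/2}.$$

The variances can be of order $\beta^{-2}$. The factor $\beta$ gained here is what makes the later operator norm bound dimension-independent.

*Proof.* Let $\sigma$ be the identity and $b<a$. For any $c$, a ranking is specified by its order on $[c]$, its order on the other items, and the set of positions occupied by $[c]$. The number of inversions is a sum of one term for each of these objects, so they are independent.

Taking $c=b$ shows that $I_b^-$ and $I_a^+$ are independent. So are $I_b^+$ and $I_a^+$. Hence it suffices to bound $\mathrm{Cov}(\pi(b),I)$, where $I=I_a^-$.

Let $y_0>\dots>y_{a-1}$ be the positions occupied by $[a]$. An item placed between $y_{r+1}$ and $y_r$ makes $r+1$ inversions with $[a]$. Fix the other gaps in front of $y_0$. Then $y_r-y_{r+1}-1$ is a truncated geometric variable with ratio $\phi^{r+1}$, so
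$$\mathbb E[y_r-y_{r+1}]\le(1-\phi^{r+1})^{-1}.$$

Let $R$ count the items of $[a-1]$ placed after $b$. The variables $R$, $I$ and $y$ are independent, and
$$\pi(b)=y_{R+1}+(y_R-y_{R+1})\mathbf 1[I>R].$$
Given $I>r$, the variable $I-r-1$ is a geometric variable with a shorter truncation than $I$. Therefore $0\le\mathrm{Cov}(\mathbf 1[I>r],I)\le(r+1)\phi^{r+1}$. It follows that
$$|\mathrm{Cov}(\pi(b),I)|\le\mathbb E\,\frac{(R+1)\phi^{R+1}}{1-\phi^{R+1}}=\frac{\mathbb E\,g(\beta(R+1))}{\beta}\le\frac{\mathbb E\,e^{-\beta(R+1)/2}}{\beta}.$$
Finally, $R+1\ge a-b-I_b^+$ and $\mathbb Ee^{\beta I_b^+/2}\le1+\sqrt\phi\le2$. ∎

## 4 Cuts and Product Distributions

The *cut* at $t$ is the vector $F^t\in\{0,1\}^n$ with $F^t_a=\mathbf 1[\pi(a)\le t]$. If the top $t$ items form the set $S$, there are $\sum_{a\in S}\sigma(a)-\binom{t+1}2$ inversions between $S$ and its complement. Summing over the two internal orders gives a factor that does not depend on $S$. So, for $|S|=t$,
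$$\Pr[F^t=\mathbf 1_S]\ \propto\ \prod_{a\in S}\phi^{\sigma(a)}.\tag{1}$$

Let $f(x)=1/(1+e^{-x})$. For $0<t<n$, define $x_t$ by $\sum_{i=1}^nf(\beta(x_t-i))=t$. This number does not depend on $\sigma$. The *profile* of the cut is the vector $p$ with
$$p_a=f\big(\beta(x_t-\sigma(a))\big).$$
By (1), $F^t$ is distributed as independent Bernoulli$(p_a)$ variables conditioned on having sum $t$. Put
$$V=\sum_ap_a(1-p_a),\qquad s=\min(\lfloor n/2\rfloor,\lfloor1/\beta\rfloor).$$

**Claim 4.1.** *Let $\beta\le1$. Then $V\ge\frac16\min(t,n-t,\lfloor1/\beta\rfloor)$. If $s\le t\le n-s$, then $|x_t-t|\le3/\beta$.*

*Proof.* Let $\sigma$ be the identity. If all $p_i\le1/2$ then $V\ge t/2$, and if all $p_i\ge1/2$ then $V\ge(n-t)/2$. Otherwise $x_t\in[1,n]$, and at least $\min(n,\lfloor1/\beta\rfloor)$ indices are within $1/\beta$ of $x_t$. Each contributes at least $1/6$ to $V$.

For the second statement, suppose $x_t=t+y/\beta$ with $y\ge1$. Then
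$$s/2\le\sum_{i>t}p_i=\sum_{i\le t}(1-p_i)\le e^{-y}\min(n,2/\beta)\le4se^{-y},$$
so $y\le3$. The other direction is symmetric. ∎

Write $p^l$ for the coordinatewise $l$th power of $p$.

**Lemma 4.2.** *Let $F=F^t$ and suppose $V\ge1$.*

*(i) $\|\mathbb EF-p\|$ is at most an absolute constant.*

*(ii) Let $r\ge2$, and let $u,v$ be unit vectors with disjoint supports. Suppose that $|\langle u,p^l\rangle|\le h$ and $|\langle v,p^l\rangle|\le h$ for $1\le l\le r$. Then*
$$\big|\mathbb E[\langle u,F\rangle\langle v,F\rangle]-\langle u,p\rangle\langle v,p\rangle\big|=O_r\big(h^2V^{-1/2}+V^{3/2-r}\big).$$

*Proof.* Let $z$ be uniform on the complex unit circle, and set
$$\zeta=z-1,\qquad\chi=z^{-t}\prod_a(1+p_a\zeta),\qquad d_a=\frac{p_a(1-p_a)\zeta}{1+p_a\zeta}.$$
Since $p_az=(1+p_a\zeta)(p_a+d_a)$, extracting the coefficient of $z^t$ gives
$$\mathbb E\langle u,F\rangle=\frac{\mathbb E_z[\chi\langle u,p+d\rangle]}{\mathbb E_z\chi},\qquad \mathbb E[\langle u,F\rangle\langle v,F\rangle]=\frac{\mathbb E_z[\chi\langle u,p+d\rangle\langle v,p+d\rangle]}{\mathbb E_z\chi},$$
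where the brackets are bilinear.

The denominator is the probability that the unconditioned Bernoulli sum equals its mean $t$. An integer mean of such a sum is a mode [Dar64], so Chebyshev's inequality gives $\mathbb E_z\chi=\Omega(V^{-1/2})$.

We have $|1+p_a\zeta|^2=1-p_a(1-p_a)|\zeta|^2$. Hence $|\chi|\le e^{-V|\zeta|^2/4}$, even after up to two factors are deleted from the product. We also have
$$\mathbb E_z\big[|\zeta|^le^{-V|\zeta|^2/4}\big]=O_l(V^{-(l+1)/2}),\qquad\sum_a|u_a|p_a(1-p_a)\le\sqrt V.\tag{2}$$
Thus $|\chi\langle u,d\rangle|\le\sqrt V|\zeta|e^{-V|\zeta|^2/4}$ for every unit $u$, and (i) follows.

For (ii), let $\Delta=\langle u,p+d\rangle\langle v,p+d\rangle-\langle u,p\rangle\langle v,p\rangle$. When $|\zeta|>1/2$, the disjointness of the supports gives $|\chi\Delta|=O((h\sqrt V+V)e^{-V/16})$. This contribution is within the claimed bound.

When $|\zeta|\le1/2$, expand $d_a=\sum_{l\ge1}(-1)^{l-1}\zeta^l(p_a^l-p_a^{l+1})$. Use the hypothesis for $l<r$ and (2) for $l\ge r$. This gives $\langle u,d\rangle=O(|\zeta|h+|\zeta|^r\sqrt V)$, and likewise for $v$. By the AM–GM inequality, $\Delta=O(|\zeta|h^2+|\zeta|^{2r-1}V)$. Now apply (2) and divide by $\mathbb E_z\chi$. ∎

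## 5 Moment Bounds

Fix an even integer $T\ge4$. Call a random vector $X$ *$\lambda$-certified* if $\lambda^T\|v\|^T-\mathbb E\langle v,X\rangle^T$ is a sum of squares of polynomials in $v$. We use four standard rules.

1. If $\|X\|\le\lambda$ always, then $X$ is $\lambda$-certified. Mixtures and orthogonal projections of $\lambda$-certified vectors are $\lambda$-certified.
2. A sum of two $\lambda$-certified vectors, however dependent, is $2\lambda$-certified.
3. A centered vector with independent coordinates, whose $T$th moments are $O_T(1)$, is $O_T(1)$-certified.
4. A centered vector with $\mathbb Ee^{\langle v,X\rangle}\le e^{\|v\|^2}$ for all $v$ is $O(\sqrt T)$-certified.

Rule 4 is the main theorem of [DHPT25], and Rule 1 is elementary. Rules 2 and 3 use the fact that a nonnegative form in two variables is a sum of squares. For Rule 2, apply this to $2^{T-1}(x^T+y^T)-(x+y)^T$. For Rule 3, apply it to $(x-y)^T-x^T+Tx^{T-1}y$ in order to replace $X$ by $X-X'$, with $X'$ an independent copy. Only monomials with even exponents then remain, and each of them occurs in $\|v\|^T$.

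**Lemma 5.1.** *The vectors $\beta(\pi-\mathbb E\pi)$ and $F^t-\mathbb EF^t$ are $O_T(1)$-certified. For every unit vector $v$,*
$$\Pr[|\langle v,F^t-\mathbb EF^t\rangle|\ge x]\le2e^{-x^2}.$$

*Proof.* The statement about $\pi$ follows from Fact 3.1 and Rules 2 and 3.

Independent Bernoulli variables conditioned on their sum are negatively associated [BBL09]. Therefore $X=F^t-\mathbb EF^t$ satisfies Hoeffding's bound $\mathbb Ee^{\langle v,X\rangle}\le e^{\|v\|^2/8}$ whenever all entries of $v$ have the same sign. Split a general $v$ by sign and use Cauchy–Schwarz to get $\mathbb Ee^{\langle v,X\rangle}\le e^{\|v\|^2/4}$. Rule 4 and Markov's inequality finish the proof. ∎

The next lemma is a version of the estimators of [HL18, KSS18].

**Lemma 5.2.** *Suppose that the uniform distribution on $x_1,\dots,x_N\in\mathbb R^n$ is $\lambda$-certified, and that $y_1,\dots,y_N$ arise by replacing at most $\delta N$ points. From $\lambda$ and the $y_i$, one can estimate $\frac1N\sum_ix_ix_i^\top$ within $O(\lambda^2\delta^{1-2/T})$ in time $\mathrm{poly}(N,n^T)$.*

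*Proof.* Start with weights $\omega_i=1$. Consider linear functionals $\tilde{\mathbb E}$ on forms of degree $T$ that are nonnegative on squares and satisfy $\tilde{\mathbb E}\|v\|^T=1$. Put $\tau_i=\tilde{\mathbb E}\langle v,y_i\rangle^T\ge0$, and maximize $\frac1N\sum_i\omega_i\tau_i$ by semidefinite programming. If the value exceeds $2\lambda^T$, multiply each $\omega_i$ by $1-\tau_i/\max_{l:\omega_l>0}\tau_l$ and repeat. Each step sets a weight to zero, so there are at most $N$ steps.

The unreplaced points contribute at most $\lambda^T$ to the value. They therefore lose no more weight than the replaced points, and so at most $\delta N$ in total. On termination, $\frac1N\sum_i\omega_i\langle v,y_i\rangle^T\le2\lambda^T$ for all unit $v$.

Output $\frac1N\sum_i\omega_iy_iy_i^\top$. It differs from the target by adding mass at most $\delta$ and removing mass at most $2\delta$. By Hölder's inequality, each change has operator norm $O(\lambda^2\delta^{1-2/T})$. ∎

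## 6 Learning Algorithm

### 6.1 Basic Reductions

**Notation.** Set
$$\kappa=\frac{\alpha}{9k^4},\qquad\gamma=\epsilon^\kappa,\qquad L=\log(1/\epsilon),\qquad T=2\lceil1/\kappa\rceil.$$
From now on, constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $k$ and $\alpha$. We assume that $\epsilon$ is small in terms of $k$ and $\alpha$, since otherwise Theorem 1.3 is trivial for large $C$. *Few* means at most $\mathrm{poly}(k/\alpha)$. We treat semidefinite programming, singular value decomposition and inversion of monotone functions as exact; the bounds have enough slack for polynomially many bits of precision.

**Advice.** The algorithm reads advice, which may depend on the mixture and on the sample. To *guess* something is to read it from the advice. *We can find* means that we can do so in time $(n/\epsilon)^{\mathrm{poly}(k/\alpha)}$ using $\mathrm{poly}(k/\alpha)\log(n/\epsilon)$ bits of advice. We make few calls to such procedures, and try every advice string.

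**Assumptions.** The *label* of a clean ballot is the component that produced it. We write $\mathbb E_j$ and $\Pr_j$ for component $j$. We may assume the following.

1. For a known $\delta\in[\epsilon,\epsilon\gamma^{-6k^4}]$, the sample is $O(\delta)$-corrupted, and every weight is at least $\frac12\delta\gamma^{-6k^3}$.
2. The weights and the dispersions $\phi_j=e^{-\beta_j}\in(0,1)$ are known and lie on fixed grids.
3. On the clean sample, the mean of $\mathbf 1[\text{label}=j]\,h(\pi)$ is within $(\epsilon/n)^T$ of its expectation for every $j$. Here $h$ ranges over the monomials of degree at most $T$ and the indicators of halfspaces, in $\pi$ or in one cut, and over the test functions of Sections 6.4 and 7.1.

To justify these, let $\delta_i=\epsilon\gamma^{-6k^3i}$. One of the intervals $(\delta_i,\delta_{i+1}]$, $0\le i\le k$, contains no weight. Guess it and put $\delta=\delta_i$. Delete the components of weight at most $\delta$, and give their mass to the heaviest one.

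Next round the weights to multiples of $1/\lceil1/\epsilon\rceil$, and the dispersions to multiples of $1/\lceil n^2/\epsilon\rceil$ in $(0,1)$. Guess the rounded values. By Fact 3.2 the mixture has moved by $O(\delta)$ in total variation. By coupling and a Chernoff bound, the input is an $O(\delta)$-corrupted sample from the new mixture, which we call $P$ until Section 7.2.

For Assumption 3, each of the $n+1$ classes of halfspaces has VC dimension at most $n+1$. The other functions do not depend on the sample, are bounded by $n^T$, and number $\exp(O(n\log(n/\epsilon)))$. So all the assumptions hold with probability $1-\epsilon/n$ for the stated $N$.

### 6.2 Algorithm Description

Call component $j$ *sharp* if $\beta_j>\gamma$, and *diffuse* otherwise.

> **Full Algorithm**
>
> 1. For each advice string:
>    - read $\delta$, the weights and the dispersions;
>    - recover the sharp centers (Lemma 6.1);
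>    - estimate the diffuse centers (Lemma 6.2);
>    - if this produces a mixture, add it to a list of candidates.
> 2. Output the candidate chosen in Section 7.1, and the list of all centers of candidates.

The analysis consists of two lemmas.

**Lemma 6.1.** *We can find the center of every sharp component exactly.*

**Lemma 6.2.** *Given the sharp centers, we can find for every diffuse $j$ a ranking $\hat\sigma_j$ with $w_j\beta_j^2\|\hat\sigma_j-\sigma_j\|^2=O(\delta/\gamma^3)$.*

### 6.3 Rough Estimates and Refinement

This subsection applies to any feature $F\in\mathbb R^n$ of a labeled ballot, together with unknown *targets* $\mu_j$ of norm at most $n^2$. We require two conditions.

- Under component $j$, the vector $F-\mu_j$ is $O(1)$-certified.
- We hold an $O(\delta)$-corrupted version of the clean values of $F$. The clean empirical moments of degree at most $T$ are entrywise within $k(\epsilon/n)^T$ of the truth.

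In our applications the accuracy of the moments follows from Assumption 3. Let $U$ have columns $\sqrt{w_j}\mu_j$. The *error* of estimates $\hat\mu_j$ is $\sum_jw_j\|\hat\mu_j-\mu_j\|^2$.

**Claim 6.3.** *Suppose that we have estimates with error at most a known $\eta$. Let $\mathcal K$ be a known subspace containing them, and let $\Pi$ project onto $\mathcal K^\perp$. We can compute $\hat\Sigma$ with*
$$\|\hat\Sigma-\Pi\,\mathbb E[FF^\top]\,\Pi\|=O(\gamma\eta+\delta/\gamma).$$

*Proof.* We have $\|\Pi\mu_j\|^2\le\eta/w_j$. By Rules 1 and 2, $\Pi F$ is $\lambda$-certified with $\lambda^2=O(1+\eta/\min_jw_j)$. The same holds on the clean sample, because the sampling error in the $T$th moment tensor, flattened to a square matrix, has norm at most $1$. The sampling error in the second moment is at most $\epsilon$. Apply Lemma 5.2, using $\delta^{-2/T}\le1/\gamma$ and $w_j\ge\delta/\gamma^2$. ∎

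We use the following consequence of Weyl's inequality twice. Suppose that $Y$ has rank at most $k$ and $\|\hat Y-Y\|\le\rho$. If $Q$ projects away from the top $k$ left singular vectors of $\hat Y$, then
$$\|QY\|\le2\rho.\tag{3}$$

**Lemma 6.4 (Rough Estimate).** *We can find estimates with error $O(1)$.*

*Proof.* Start with $\hat\mu_j=0$ and $\eta=n^4$. We halve $\eta$ as long as it exceeds a large constant.

Let $\mathcal K$ be the span of the current estimates. Under component $j$, the first two moments of $F-\mu_j$ have norm $O(1)$. So $\hat\Sigma$ is within $\rho=O(1+\sqrt\eta+\gamma\eta)$ of $\Pi UU^\top\Pi$, and $2k\rho\le\eta/4$. Let $\mathcal W$ be spanned by $\mathcal K$ and the top $k$ singular vectors of $\hat\Sigma$. By (3), $\|Q\Pi U\|^2\le2\rho$, and hence
$$\sum_jw_j\,\mathrm{dist}(\mu_j,\mathcal W)^2\le\eta/4.$$

The projection of $\sqrt{w_j}(\mu_j-\hat\mu_j)$ onto $\mathcal W$ has norm at most $\sqrt\eta$, and $\dim\mathcal W\le2k$. Guess this projection within $\sqrt{\eta/(4k)}$ and correct $\hat\mu_j$ accordingly. The new error is at most $\eta/2$. There are at most $4\log_2n$ rounds, and each uses $\mathrm{poly}(k)$ bits. ∎

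**Lemma 6.5 (Refinement).** *In the setting of Claim 6.3, suppose that $\mathcal K$ is spanned by few vectors, and let $z:[n]\to\mathbb R$ be known. There are few values of $z$, called pivots, with the following property.*

*Let $\mathcal I$ be an open interval containing no pivot. Let $B=\{b:z(b)\notin\mathcal I\}$, and let $A\subseteq[n]\setminus B$ be known. Suppose that a known matrix $W$ satisfies*
$$\big|u^\top\big(\mathbb E[FF^\top]-W-UU^\top\big)v\big|\le\xi\tag{4}$$
*for all unit $u,v\in\mathcal K^\perp$ supported on $A$ and $B$ respectively. Then we can find estimates whose error on the coordinates in $A$ is $O(\xi+\gamma\eta+\delta/\gamma)$.*

*Proof.* Let $\mathcal S$ be spanned by $\mathcal K$ and the targets, and let $D=\dim\mathcal S$. Let $m_a$ be the squared norm of the projection of the $a$th basis vector onto $\mathcal S$. Then $\sum_am_a=D$, and $y_a^2\le m_a\|y\|^2$ for $y\in\mathcal S$.

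Place mass $m_a$ at $z(a)$. The pivots are the first points at which the cumulative mass reaches $\frac12,1,\frac32,\dots,D$. Thus $\mathcal I$ has mass at most $\frac12$, and
$$\|y_A\|\le\|y_B\|\quad\text{for all }y\in\mathcal S.\tag{5}$$

Let $\Pi_A$ project onto the vectors in $\mathcal K^\perp$ that are supported on $A$. Then $\|\Pi_Ay\|=\min_{y'\in\mathcal K}\|(y-y')_A\|$. Put $U_A=\Pi_AU$, and define $\Pi_B$ and $U_B$ in the same way. By (5), $\|U_Ax\|\le\|U_Bx\|$ for all $x$.

The matrix $\hat Y=\Pi_A(\hat\Sigma-W)\Pi_B$ is within $\rho=O(\xi+\gamma\eta+\delta/\gamma)$ of $Y=U_AU_B^\top$. By (3),
$$\|QU_A\|^2\le\|U_AU_A^\top Q\|\le\|U_BU_A^\top Q\|=\|QY\|\le2\rho.$$
So each $\sqrt{w_j}(\mu_j)_A$ is within $\sqrt{2\rho}$ of a known subspace. It is spanned by the restriction of $\mathcal K$ to $A$ and by $k$ singular vectors of $\hat Y$. Guess the projections onto this subspace within $\epsilon$. ∎

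The pivots are few, so we can guess them as well.

### 6.4 Analysis of Sharp Components

*Proof of Lemma 6.1.* Relabel so that the sharp component is component $1$. Let $X_{ab}=\pi(b)-\pi(a)$ if this difference is $\pm1$, and $X_{ab}=0$ otherwise. Put
$$\tau_j=\frac{1-\phi_j}{1+\phi_j},\qquad\tau^j_{ab}=\tau_j\,\mathrm{sign}(\sigma_j(b)-\sigma_j(a)).$$

We will choose a set $Z_0$ of few items and a set $K$ of components with $1\notin K$. We will also choose disjoint pairs $(a_j,b_j)$, $j\in K$, outside $Z_0$, with $\sigma_1(a_j)<\sigma_1(b_j)$. Finally we choose an event $\mathcal E$, which is either certain or prescribes the relative order of $Z_0$. Let $Z$ consist of $Z_0$ and the pairs, and define
$$\Psi=\mathbf 1_{\mathcal E}\prod_{j\in K}\big(X_{a_jb_j}-\tau^j_{a_jb_j}|X_{a_jb_j}|\big).$$
The test functions are the $\Psi X_{ab}$ with $a,b\notin Z$.

Let $\mathcal A$ be the event that $(a,b)$ and all the chosen pairs are adjacent in $\pi$. On this event, swapping one of these pairs preserves $\mathcal A$ and $\mathcal E$, and changes the order of no other pair. So the orientations are independent given $\mathcal E\cap\mathcal A$, and
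$$\mathbb E_i[\Psi X_{ab}]=\Pr\nolimits_i[\mathcal E\cap\mathcal A]\;\tau^i_{ab}\prod_{j\in K}\big(\tau^i_{a_jb_j}-\tau^j_{a_jb_j}\big).\tag{6}$$
This vanishes for $i\in K$. We will arrange two properties for $a,b\notin Z$.

- **(P1)** If $\sigma_1(a)<\sigma_1(b)$, then $\mathbb E_i[\Psi X_{ab}]\ge-O(\epsilon)$ for all $i$.
- **(P2)** If $\sigma_1(b)=\sigma_1(a)+1$, then $\mathbb E_1[\Psi X_{ab}]=\Omega(\gamma^{5k^3})$.

These suffice. Guess $\Psi$, and draw an arc $a\to b$ when the observed mean of $\Psi X_{ab}$ exceeds $\delta/\sqrt\gamma$. The observed means have error $O(\delta)$. Since $X_{ba}=-X_{ab}$, (P1) shows that every arc agrees with $\sigma_1$. Since $w_1\gamma^{5k^3}\ge\delta/(2\gamma)$, (P1) and (P2) give an arc for every consecutive pair of $\sigma_1$ outside $Z$. At most $|Z|$ further arcs are needed to determine the order of $[n]\setminus Z$. Guess these arcs and the positions of the items in $Z$.

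**Case 1: $\phi_1\ge\gamma$.** Let $\mathcal E$ be certain, and start with $Z_0=\emptyset$. Let $K$ consist of the components whose centers order $[n]\setminus Z_0$ differently from $\sigma_1$.

For each $j\in K$ in turn, delete $Z_0$ and the pairs chosen so far. Among the remaining items, choose a pair that is consecutive in $\sigma_1$ and reversed in $\sigma_j$. If there is none, the two centers agree on the remaining items. In that event, add the chosen pairs to $Z_0$, recompute $K$, and restart. Each restart shrinks $K$. So the process ends with $|Z|<2k^2$ and $\sigma_1(b_j)-\sigma_1(a_j)\le2k^2$.

For $i\notin K$, the factors of the product in (6) are $\tau_i+\tau_j$. This proves (P1).

For (P2), let $\ell=\lfloor\log(8k)/\beta_1\rfloor=O(1/\gamma)$. Counting $(a,b)$, there are at most $k$ pairs. By Fact 3.1, with probability at least $1/2$ none of their items is displaced by more than $\ell$. In such a ranking, move the second item of each pair directly behind the first. The result lies in $\mathcal A$. The move changes the order of at most $k(2\ell+2k^2)+k^2$ pairs, and it is at most $(2\ell+1)^k$-to-one. Therefore
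$$\Pr\nolimits_1[\mathcal A]\ge\tfrac12\,\phi_1^{\,2k\ell+3k^3}(2\ell+1)^{-k}=\Omega(\gamma^{3k^3+k}).$$
The other factors in (6) have product at least $\tau_1^k=\Omega(\gamma^k)$, which proves (P2).

**Case 2: $\phi_1<\gamma$.** If $n<4kT+2k$, guess $\sigma_1$ outright. Otherwise let $K=\{j:\phi_j>2\gamma\}$. For each $i\notin K$, select $\min(T,d_{KT}(\sigma_i,\sigma_1))$ pairs on which $\sigma_i$ and $\sigma_1$ disagree. Let $Z_0$ be the set of their items, and let $\mathcal E$ say that $\pi$ orders $Z_0$ as $\sigma_1$ does. Take the $(a_j,b_j)$ to be any disjoint consecutive pairs of $\sigma_1$ that avoid $Z_0$.

Let $i\notin K$. If $d_{KT}(\sigma_i,\sigma_1)<T$, the two centers agree outside $Z_0$. Then (6) is nonnegative, because $\tau_i>\tau_j$ for $j\in K$.

Otherwise $\mathcal E$ forces $T$ specified inversions relative to $\sigma_i$. Charge each to its later item in $\sigma_i$. This forces lower bounds on the coordinates of $I^-$ that sum to $T$. Fact 3.1 gives $\Pr_i[\mathcal E]\le(2\gamma)^T=O(\epsilon)$, which proves (P1).

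Under component $1$, with probability $1-O(\gamma)$ no item of $Z\cup\{a,b\}$ is displaced. Also $\tau_1\ge1/2$ and $\tau_1-\tau_j\ge\gamma/2$ for $j\in K$. This proves (P2). ∎

### 6.5 Analysis of Cuts

From now on the sharp centers are known. By (1), the mean and covariance of a cut under a sharp component can be computed from elementary symmetric polynomials.

**Lemma 6.6.** *Let $\min(t,n-t)\ge1/(3\gamma)$. Let $\mu_j$ be the profile of the cut at $t$ if $j$ is diffuse, and $\mathbb E_jF^t$ if $j$ is sharp. We can find estimates with error $O(\delta/\gamma)$.*

*Proof.* By Claim 4.1, every diffuse component has $V=\Omega(1/\gamma)$. Lemmas 4.2(i) and 5.1 show that Section 6.3 applies with $F=F^t$. Start from Lemma 6.4 and repeat the following round, in which $\eta$ bounds the current error.

Use the exact targets for sharp components, and clip the other estimates to $[0,1]^n$. Let $\mathcal K$ be spanned by the coordinatewise powers $\hat\mu_j^l$ for all $j$ and $1\le l\le T$. For a unit vector $u\in\mathcal K^\perp$,
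$$|\langle u,\mu_j^l\rangle|\le\|\mu_j^l-\hat\mu_j^l\|\le T\|\mu_j-\hat\mu_j\|.$$
Take $W=\sum_{j\text{ sharp}}w_j\mathrm{Cov}_j(F^t)$. Lemma 4.2(ii) with $r=T$ gives (4) for all disjoint $A,B$, with $\xi=O(\sqrt\gamma\,\eta+\epsilon)$.

Apply Lemma 6.5 with $z(a)=a$ to each maximal pivot-free interval. Guess the pivot coordinates of the targets within $\epsilon$. The new error is
$$O(\sqrt\gamma\,\eta+\delta/\gamma)\le\gamma^{1/4}\eta+O(\delta/\gamma).$$
Since $\gamma^{T/2}\le\epsilon$, it suffices to run $2T$ rounds. ∎

**Lemma 6.7 (Windows).** *Let $n>1/\gamma$ and let $j$ be diffuse. Let $\mathcal R\subseteq[1,n]$ be a known interval of length at most $\mathrm{poly}(k)L/\beta_j$. Let $A$ be a known set with $\sigma_j(A)\subseteq\mathcal R$. We can find $y\in\mathcal R^A$ with*
$$w_j\beta_j^2\|y-(\sigma_j)_A\|^2=O(\delta/\gamma^3).$$

*Proof.* Let $s_j=\min(\lfloor n/2\rfloor,\lfloor1/\beta_j\rfloor)$, which is at least $1/(3\gamma)$. Take a net of $\mathcal R$ with spacing $\kappa L/\beta_j$, and move each net point to the nearest integer in $[s_j,n-s_j]$. This gives few cuts $t$. By Claim 4.1, every $x\in\mathcal R$ satisfies $|\beta_j(x_t-x)|\le\kappa L+4$ for one of them. Hence the known decreasing function
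$$G(x)=\sum_tf\big(\beta_j(x_t-x)\big)$$
has $|G'|=\Omega(\beta_j\gamma)$ on $\mathcal R$.

The sum of the profiles of these cuts has entries $G(\sigma_j(a))$. Lemma 6.6 estimates this vector with squared error $O(\delta/(\gamma w_j))$. Clip the entries indexed by $A$ to $G(\mathcal R)$ and apply $G^{-1}$. ∎

### 6.6 Analysis of Long Rankings

In this subsection component $1$ is diffuse, $\beta=\beta_1$, and $\beta n>L$. We first discard the components that are very different from component $1$. Those that remain may still overlap it arbitrarily.

**Lemma 6.8.** *Let $\ell=2\cdot10^4L/\beta$ and $\Lambda=9k\ell$. We can find a set $J\ni1$ of components, a test on ballots, and a map $z:[n]\to\mathbb R$ such that:*

*(i) all but $O(\epsilon N)$ clean ballots pass the test exactly when their label is in $J$;*

*(ii) every $j\in J$ has $10^{-4}\le\beta_j/\beta\le10^4$ and $\|\sigma_j-z\|_\infty\le\Lambda$.*

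*Proof.* Start with all components in $J$. We remove them as follows. Suppose that, under each component in $J$, a linear statistic lies in an interval of radius $\rho\ge1$ with probability $1-\epsilon$. Suppose also that the midpoints for components $1$ and $j$ are more than $4k\rho$ apart. Then some integer between these midpoints avoids all the intervals. Guess it, and require ballots to fall on the side of component $1$. Remove the components on the other side, which include $j$.

This happens fewer than $k$ times. Each requirement will be a halfspace in $\pi$ or in a cut, so Assumption 3 gives (i).

*Dispersions.* Let $t=\lfloor n/2\rfloor$, and let $d_j$ be the distance from $\mathbb E_jF^t$ to $\{0,1\}^n$. Fact 3.1 gives
$$d_j^2\le2\sum_{l\ge1}\phi_j^{2l}\le1/\beta_j.$$
If $j$ is diffuse, Claim 4.1 shows that $s_j$ entries of its profile lie in $[f(-4),f(4)]$, and $f(-4)>1/56$. Since $s_j$ is large, Lemma 4.2(i) gives $d_j\ge\sqrt{s_j}/60$. As $\beta n>L$ is also large, we obtain:

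- $1/61\le\sqrt\beta\,d_1\le1$;
- $\sqrt\beta\,d_j\le1/100$ if $\beta_j>10^4\beta$;
- $\sqrt\beta\,d_j\ge3/2$ if $\beta_j<10^{-4}\beta$.

In the last two cases, $\|\mathbb E_jF^t-\mathbb E_1F^t\|=\Omega(\gamma^{-1/2})$. Lemmas 6.6 and 4.2(i) give both means within $O(1)$. So we know a unit vector $v$ along which they differ by $\Omega(\gamma^{-1/2})$. By Lemma 5.1, the statistic $\langle v,F^t\rangle$ has radius $\rho=\sqrt{2L}$, which is much smaller. Use it to remove $j$.

*Centers.* Now every $j\in J$ has $\beta_j\ge10^{-4}\beta$. By Fact 3.1, the statistic $\pi(a)$ has midpoint $\sigma_j(a)$ and radius $\ell$. Whenever $|\sigma_j(a)-\sigma_1(a)|>4k\ell$, guess $a$ and remove $j$. At the end, $\|\sigma_j-\sigma_1\|_\infty\le4k\ell$ for all $j\in J$.

Let $z(a)$ be the median of $\pi(a)$ over the observed ballots that pass. At least $(w_1-O(\delta))N$ ballots pass. For each $a$, all but $O(\delta N)$ of them have $|\pi(a)-\sigma_1(a)|\le(4k+1)\ell$. The median obeys the same bound, and (ii) follows. ∎

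**Lemma 6.9.** *We can find $y\in\mathbb R^n$ with $w_1\beta^2\|y-\sigma_1\|^2=O(\delta/\gamma^3)$.*

*Proof.* Take $J$ and $z$ from Lemma 6.8. Let $F=\beta\pi$ when the label is in $J$, and $F=0$ otherwise. Let $\mu_j=\mathbb E_jF$. Using the test in place of the label gives $O(\delta)$-corrupted values of $F$. By Lemmas 5.1 and 6.8(ii), Section 6.3 applies.

Start from Lemma 6.4 and repeat the following round. Let $\mathcal K$ be the span of the current estimates, and guess the pivots for $z$.

*Items far from the pivots.* For a maximal pivot-free open interval $\mathcal I$, let $A$ consist of the items whose value $z(a)$ lies in $\mathcal I$ and is more than $3\Lambda$ from every pivot. Let $B$ be as in Lemma 6.5. Then $|\sigma_j(a)-\sigma_j(b)|>\Lambda$ for all $a\in A$, $b\in B$ and $j\in J$.

By Lemma 3.4, every absolute row sum and column sum of the $A\times B$ block of $\mathrm{Cov}_j(F)$ is at most
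$$\frac{4\beta^2}{\beta_j}\sum_{l>\Lambda}e^{-\beta_jl/2}=O(e^{-\beta_j\Lambda/2})=O(\epsilon).$$
This also bounds the operator norm of the block. So (4) holds with $W=0$ and $\xi=O(\epsilon)$, and Lemma 6.5 gives error $O(\gamma\eta+\delta/\gamma)$ on $A$.

*Items near a pivot.* If $z(a)$ is within $3\Lambda$ of a pivot, then $\sigma_j(a)$ is within $4\Lambda$ of it for every $j\in J$. This window has length at most an absolute constant times $kL/\beta_j$. Apply Lemma 6.7 for each diffuse $j\in J$, and then apply $\beta m_{\beta_j}$ to each coordinate. By Claim 3.3, this estimates the targets on these items with error $O(\delta/\gamma^3)$. The targets of the other components are known.

The round turns error $\eta$ into $O(\gamma\eta+\delta/\gamma^3)$. After $T$ rounds the error is $O(\delta/\gamma^3)$. Finally, clip the entries of $\hat\mu_1/\beta$ to $m_\beta([1,n])$ and apply $m_\beta^{-1}$, which is $4$-Lipschitz by Claim 3.3. ∎

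### 6.7 Putting Everything Together

*Proof of Lemma 6.2.* It suffices to find a real vector $y$ with $w_j\beta_j^2\|y-\sigma_j\|^2=O(\delta/\gamma^3)$. Indeed, sorting $y$ gives the position vector nearest to $y$, which is within $2\|y-\sigma_j\|$ of $\sigma_j$.

If $\beta_jn>L$, use Lemma 6.9. If $\beta_jn\le L$ and $n>1/\gamma$, use Lemma 6.7 with $\mathcal R=[1,n]$.

The remaining case is $n\le1/\gamma$. Let $F$ be the cut at $t=2$. For sharp components take the mean of $F$ as the target. For diffuse components take
$$(\mu_j)_a=\phi_j^{\sigma_j(a)}\Big(\sum_{1\le i<i'\le n}\phi_j^{i+i'}\Big)^{-1/2}.$$
By (1), $\mathbb E_j[F_aF_b]=(\mu_j)_a(\mu_j)_b$ for $a\ne b$. Since $\beta_jn\le1$, we have $\|\mu_j\|\le4$. Also $\|F\|=\sqrt2$, so Section 6.3 applies.

The rounds in the proof of Lemma 6.6, without clipping, now run with $\xi=0$ and give error $O(\delta/\gamma)$. The entry $(\mu_j)_a$ is a known decreasing function of $\sigma_j(a)$. Its slope on $[1,n]$ has magnitude at least $\beta_j/(en)\ge\beta_j\gamma/e$. Clip and invert as in Lemma 6.7. ∎

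## 7 Final Steps

### 7.1 Hypothesis Testing

**Lemma 7.1.** *Given a list of $k$-mixtures with parameters on the grids of Section 6.1, we can select in polynomial time, without advice, a member $\hat P$ with*
$$H^2(P,\hat P)\le20\min_QH^2(P,Q)+O(\delta),$$
*where the minimum is over the list.*

*Proof.* Following [BB18], for grid mixtures $Q,Q'$ use the test function
$$\psi=\frac{\sqrt{Q'}-\sqrt Q}{\sqrt{Q'}+\sqrt Q}\in[-1,1].$$
It can be evaluated efficiently, because the Mallows normalizing constant is $\prod_{i=1}^n(1+\phi+\dots+\phi^{i-1})$.

Put $m=(\sqrt Q+\sqrt{Q'})/2$, $h=H(P,Q)$ and $h'=H(P,Q')$. We have $\sum m^2\psi=0$ and $2m\psi=\sqrt{Q'}-\sqrt Q$. Writing $P=(\sqrt P-m)^2+2m\sqrt P-m^2$ gives
$$\mathbb E_P\psi=\sum(\sqrt P-m)^2\psi+h^2-h'^2\le\tfrac12(h+h')^2+h^2-h'^2\le\tfrac52h^2-\tfrac14h'^2.$$

Let $S(Q,Q')$ be the observed mean of $\psi$. It is antisymmetric, and by Assumptions 1 and 3 it is within $O(\delta)$ of $\mathbb E_P\psi$. Choose $\hat P$ to minimize $\max_{Q'}S(\hat P,Q')$ over the list. Let $Q^*$ be the member closest to $P$, at distance $h_*$. Then
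$$\tfrac14H^2(P,\hat P)-\tfrac52h_*^2-O(\delta)\le S(\hat P,Q^*)\le\max_{Q'}S(Q^*,Q')\le\tfrac52h_*^2+O(\delta).\qquad∎$$

### 7.2 Proof of the Main Theorem

*Proof of Theorem 1.3.* There are $(n/\epsilon)^{\mathrm{poly}(k/\alpha)}$ advice strings, which gives the running time. By our choice of $\kappa$,
$$\delta/\gamma^3\le\epsilon\gamma^{-9k^4}=\epsilon^{1-\alpha}.$$

Consider the candidate produced by the correct advice. By Lemmas 6.1 and 6.2, Fact 3.2 and the joint convexity of $H^2$, its squared Hellinger distance from the mixture of Section 6.1 is at most
$$4\sum_{j\text{ diffuse}}w_j\beta_j^2\|\hat\sigma_j-\sigma_j\|^2=O(\epsilon^{1-\alpha}).$$
That mixture is within $O(\delta)$ of the original one in total variation, and hence in $H^2$. Lemma 7.1 and the triangle inequality for $H$ prove (a).

For (b), a component of original weight at least $\epsilon^{1-\alpha}>\delta$ is not deleted, and keeps at least half of its weight. Its original value of $1-\phi_j$ is at most the rounded $\beta_j$ plus $\epsilon/n^2$. Any two rankings are within distance $n^{3/2}$, so the second term contributes at most $\epsilon$. Lemmas 6.1 and 6.2 now give (b). ∎

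## A Further Results

### A.1 Optimality of the Exponent

*Proof of Proposition 1.4.* Let $P_0=M(0,\sigma)$ and $P_1=(1-\frac\epsilon2)M(0,\sigma)+\frac\epsilon2M(0,\sigma')$, with $\sigma'\ne\sigma$. Then
$$H^2(P_0,P_1)=1-\sqrt{1-\epsilon/2}\ge\epsilon/4.$$
A sample from $P_0$ consists of copies of $\sigma$. By Markov's inequality, with probability at least $1/2$ the adversary can turn a sample from $P_1$ into this same sample. By the triangle inequality, for some $i\in\{0,1\}$ the output on this sample is at Hellinger distance at least $\sqrt\epsilon/4$ from $P_i$ with probability at least $1/2$. ∎

### A.2 Plackett–Luce Mixtures

*Proof of Theorem 1.5.* Constants may now depend on $R$. Treat the weights as in Section 6.1. Shift each score vector $\theta_j$ to have sum zero, so that it lies in $[-2R,2R]^n$.

Fix an explicit bounded-degree expander on $[n]$, and split its edges into a bounded number of matchings. For one matching, let $F$ record for each edge $ab$ whether $a$ precedes $b$. Under component $j$ these coordinates are independent, with means $f(\theta_{j,a}-\theta_{j,b})$. Take these means as the targets. By Rule 3 and Hoeffding's inequality, Section 6.3 applies, and (4) holds with $W=0$ and $\xi=0$. The rounds in the proof of Lemma 6.6 give error $O(\delta/\gamma)$.

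Do this for every matching. Clip the estimates to $f([-4R,4R])$ and invert $f$. This estimates the score differences on all edges, with total squared error $O(\delta/(\gamma w_j))$ for component $j$. The Laplacian of the expander has spectral gap $\Omega(1)$. Hence least squares over vectors of sum zero gives $\hat\theta_j$ with
$$w_j\|\hat\theta_j-\theta_j\|^2=O(\delta/\gamma).$$
Clip the entries of $\hat\theta_j$ to $[-2R,2R]$ and round them to multiples of $\epsilon/n$.

Two Gumbel laws whose locations differ by $x$ have $H^2=1-1/\cosh(x/2)\le x^2/8$. The quantity $H^2$ is subadditive over products and does not increase under sorting. So the candidate produced by the correct advice has squared Hellinger error $O(\delta/\gamma)=O(\epsilon^{1-\alpha})$.

Plackett–Luce probabilities have an explicit product formula, and all candidates lie in a fixed family of size $\exp(O(n\log(n/\epsilon)))$. The proof of Lemma 7.1 therefore applies and selects the output. ∎
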